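\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6.6in,9.6in}]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathbb S}
\newcommand{\E}{\mathrm E}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\st}{\leq_{\mathrm{st}}}

\title{Testing Equality of Spectra without Knowing the Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether several symmetric matrices have the same eigenvalues is a basic question in diffusion tensor imaging and principal component analysis. The classical chi-squared tests require the multiplicities of the eigenvalues, and resampling methods that allow ties are justified pointwise only. We show that the multiplicities need be neither known nor estimated. For Gaussian $p\times p$ matrices in balanced groups, the likelihood ratio test calibrated for simple eigenvalues keeps its level for every spectrum and sample size. In unbalanced designs its size can approach one. We repair this by applying a heat operator to the characteristic polynomials of the more precise estimates. The result is a tuning-free two-sample test of exact size with $p$ degrees of freedom, together with a multiple test for any number of groups. Both lose no local power at simple eigenvalues. The two-sample test rests on a sharp stochastic form of Lidskii's inequality. We also obtain uniformly asymptotically valid tests for covariance matrices and for non-Gaussian data.
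\end{abstract}

\section{Introduction}
The eigenvalues of a symmetric matrix describe it up to orientation. For a diffusion tensor they determine the amount and the anisotropy of diffusion, and for a covariance matrix they are the principal component variances. Comparing groups in these respects means testing equality of spectra, with the eigenvectors left free.

If all $p$ eigenvalues are simple, the sample eigenvalues are asymptotically normal, and two groups can be compared by a $\chi^2_p$ test. At a multiple eigenvalue, normality is lost \cite{anderson,eaton}. The likelihood ratio tests of Schwartzman, Mascarenhas and Taylor \cite{smt} for Gaussian symmetric matrices therefore take the multiplicities as given; see \cite{sdt} for the application to brain images. In practice the multiplicities are unknown, and ties or near-ties are common, for example in isotropic or axially symmetric tissue.

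Resampling does not remove the difficulty. The ordinary bootstrap is inconsistent at ties \cite{beran,duembgen}. Smaller resamples \cite{eaton,duembgen} and the tie-respecting bootstrap \cite{hall} restore consistency for each fixed spectrum, but such guarantees do not cover gaps of the order of the standard error, and they need not imply control of the size \cite{ag}. The Hoffman--Wielandt inequality gives a test that is valid for all spectra, at the price of $p(p+1)/2$ degrees of freedom. To our knowledge, it has remained open whether the critical value for simple eigenvalues can be kept without any condition on the spectrum.

We answer this question affirmatively. Our results are the following.
\begin{itemize}
\item In the Gaussian model with $k$ balanced groups, the likelihood ratio statistic is stochastically smaller than $\chi^2_{(k-1)p}$ throughout the null hypothesis.
\item With unbalanced groups this fails. After an explicit correction, however, the difference of two sample spectra is stochastically majorized by a vector of independent normal variables. For $k$ groups, the Tukey--Kramer method applied to the corrected spectra controls the family-wise error rate (FWER).
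\item For asymptotically normal estimators with arbitrary nonsingular covariances, a covariance-corrected Wald test is valid uniformly in the spectrum.
\end{itemize}
The first two statements hold for every dimension and sample size.

The correction moves the zeros of a polynomial under the heat flow \cite{csv}. This operation is the finite free convolution with a Hermite polynomial \cite{mss}, and it is also the noiseless version of Dyson's Brownian motion \cite{dyson,gorin}. Its first-order term is the analogue of Lawley's bias formula \cite{lawley}. The proofs use the known monotonicity of Dyson's drift \cite{cepa}, in the form that underlies couplings of two such motions \cite{beyy}. For a mean that is a multiple of the identity, related comparisons with Gaussian vectors follow from log-concavity of the eigenvalue density \cite{chafai}. What is new here is the sharp comparison of probabilities for arbitrary means and unequal variances.

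Section~\ref{sec:meth} develops the tests under three sets of assumptions. Section~\ref{sec:ex} applies them to mean tensors and covariance matrices, and Section~\ref{sec:disc} discusses their limits. All proofs are in Appendix~\ref{sec:proofs}.

\section{Methodology}\label{sec:meth}
After introducing the model and the correction, we treat equal variances, unequal variances and general covariances in turn.

\subsection{Notation}
\paragraph{Testing problem}
Let $p\geq2$ and let $\Sym$ be the space of real symmetric $p\times p$ matrices with inner product $\langle A,B\rangle=\mathrm{tr}(AB)$. All norms are Euclidean. We write $\lambda(A)$ for the vector of eigenvalues in decreasing order. It lies in
$$\mathcal W:=\{x\in\R^p: x_1\geq\dots\geq x_p\}.$$
The interior $\mathcal W^\circ$ consists of the vectors with $\gap(x):=\min_a(x_a-x_{a+1})>0$. The Hoffman--Wielandt inequality reads
\begin{equation}\label{eq:hw}
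\|\lambda(A)-\lambda(B)\|\leq\|A-B\|.
\end{equation}
For unknown $M_1,\dots,M_k\in\Sym$ with spectra $\theta_i:=\lambda(M_i)$, we consider the hypotheses
$$\mathcal H_{0,ij}:\theta_i=\theta_j,\quad i<j,\qquad\text{and}\qquad\mathcal H_0:\theta_1=\dots=\theta_k.$$
Throughout, $G,G_1,G_2,\dots$ are independent standard Gaussian elements of $\Sym$. Their diagonal entries have variance $1$ and their off-diagonal entries have variance $1/2$. Likewise, $Z,Z_1,Z_2,\dots$ are independent standard Gaussian vectors in $\R^p$. The symbol $\st$ denotes the usual stochastic order, and $N:=p(p-1)/2$.

\begin{ass}\label{ass:gauss}
\textbf{Gaussian Model}: We observe $X_i=M_i+\sqrt{t_i}\,G_i$, $i\in\{1,\dots,k\}$, with known $t_i>0$.
\end{ass}
For a mean of $n_i$ observations with noise level $\sigma$, we have $t_i=\sigma^2/n_i$. An unknown $\sigma$ is treated in Section~\ref{ssec:tensor}. By \eqref{eq:hw}, in which equality holds for suitably aligned eigenvectors, the likelihood ratio statistic for $\mathcal H_0$ is
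$$L:=\min_{\theta\in\R^p}\sum_{i=1}^k\frac{\|\lambda(X_i)-\theta\|^2}{t_i}.$$
By orthogonal invariance, the law of $\lambda(X_i)$ depends on $M_i$ only through $\theta_i$. Under $\mathcal H_0$ we may thus take all $M_i$ equal, and \eqref{eq:hw} yields the elementary bound
\begin{equation}\label{eq:old}
L\st\chi^2_{(k-1)p(p+1)/2}.
\end{equation}

\paragraph{Correction}
Noise pushes close eigenvalues apart, and it does so more strongly in smaller groups. We give the other groups the missing repulsion without adding noise to them. For $x\in\mathcal W$ and $s\geq0$, let $\Phi_s(x)$ be the ordered vector of zeros of
\begin{equation}\label{eq:phi}
\sum_{m\geq0}\frac{(-s/4)^m}{m!}\,\frac{\mathrm d^{2m}}{\mathrm dz^{2m}}\prod_{a=1}^p(z-x_a).
\end{equation}
For $x\in\mathcal W^\circ$, define $f(x)\in\R^p$ by
$$f_a(x):=\frac12\sum_{b\neq a}\frac1{x_a-x_b}.$$

\begin{lemma}\label{lem:flow}
The zeros of \eqref{eq:phi} are real, and $\Phi_s\circ\Phi_{s'}=\Phi_{s+s'}$. Moreover:
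\begin{enumerate}
\item For $x\in\mathcal W^\circ$, the curve $s\mapsto\Phi_s(x)$ stays in $\mathcal W^\circ$, solves $\dot y=f(y)$ and satisfies $\|\Phi_s(x)-x\|\leq s\|f(x)\|$.
\item For $x,y\in\mathcal W$, we have $\|\Phi_s(x)-\Phi_s(y)\|\leq\|x-y\|$.
\item For $x\in\mathcal W$, we have $\|\Phi_s(x)-\Phi_{s'}(x)\|\leq\sqrt N\,|\sqrt s-\sqrt{s'}|$.
\end{enumerate}
\end{lemma}
With $T:=\max_it_i$, the \emph{corrected spectra} are
$$Y_i:=\Phi_{T-t_i}(\lambda(X_i)),\qquad i\in\{1,\dots,k\}.$$

\begin{example}[Small dimensions]
Let $\bar x$ be the mean of the coordinates of $x$. For $p=2$, the entries of $\Phi_s(x)$ are $\bar x\pm\{(x_1-x_2)^2/4+s/2\}^{1/2}$. For $p=3$, they are the zeros of $\prod_a(z-x_a)-\frac{3s}2(z-\bar x)$.
\end{example}

\paragraph{The benchmark}
For well separated eigenvalues, the correction is negligible and the problem becomes a comparison of normal means.

\begin{prop}\label{prop:sep}
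Under Assumption~\ref{ass:gauss}, let $p$, $k$ and the ratios $t_i/T$ be fixed, and let $\gap(\theta_i)/\sqrt T\to\infty$ for all $i$. Then $Y_i-\lambda(X_i)=o_P(\sqrt T)$, and $(Y_i-\theta_i)/\sqrt{t_i}\xrightarrow{d}Z_i$ jointly in $i$.
\end{prop}
The next three theorems show that this limit is least favorable.

\subsection{Case 1: Equal Variances}
If all $t_i$ agree, then $Y_i=\lambda(X_i)$ and no correction takes place.

\begin{theorem}\label{thm:bal}
Under Assumption~\ref{ass:gauss} with $t_1=\dots=t_k$, and under $\mathcal H_0$, we have
$$L\st\chi^2_{(k-1)p}.$$
\end{theorem}
By Proposition~\ref{prop:sep}, rejecting for $L>\chi^2_{(k-1)p,1-\alpha}$ therefore gives a test of size exactly $\alpha$. Here, size means the supremum of the rejection probability over the null hypothesis.

\subsection{Case 2: Unequal Variances}
Theorem~\ref{thm:bal} does not carry over to unbalanced designs.

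\begin{example}[Failure of the uncorrected test]\label{ex:fail}
Let $k=2$ and $M_1=M_2=0$. Since $\|\lambda(X_i)\|=\sqrt{t_i}\|G_i\|$, we have
$$\sqrt L\geq\frac{\big|\sqrt{t_1}\|G_1\|-\sqrt{t_2}\|G_2\|\big|}{\sqrt{t_1+t_2}}.$$
For fixed $t_1\neq t_2$, the right side grows like $p$, whereas $(\chi^2_{p,1-\alpha})^{1/2}$ grows like $\sqrt p$. So the size tends to one as $p\to\infty$. For fixed $p$ and $t_1/t_2\to0$, we obtain $L\xrightarrow{d}\chi^2_{p(p+1)/2}$. Hence no bound better than \eqref{eq:old} holds for $L$ over all two-sample designs.
\end{example}

Recall that $x$ is \emph{majorized} by $y$, written $x\prec y$, if $x$ is a convex combination of coordinate permutations of $y$ \cite{moa}. We call $C\subset\R^p$ \emph{decreasing} if $x\prec y$ and $y\in C$ imply $x\in C$. Every convex permutation invariant set is decreasing.

\begin{theorem}\label{thm:maj}
Let Assumption~\ref{ass:gauss} hold with $k=2$, where one of $t_1,t_2$ may be zero, and let $\theta_1=\theta_2$. Then, for every closed decreasing set $C\subset\R^p$,
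$$P(Y_1-Y_2\in C)\geq P\big(\sqrt{t_1+t_2}\,Z\in C\big).$$
In particular,
$$Q:=\frac{\|Y_1-Y_2\|^2}{t_1+t_2}\st\chi^2_p.$$
\end{theorem}
By Proposition~\ref{prop:sep}, the test that rejects for $Q>\chi^2_{p,1-\alpha}$ has size exactly $\alpha$. At simple eigenvalues, it has the same local asymptotic power as the likelihood ratio test that is told the multiplicities.

\begin{rem}[A stochastic Lidskii inequality]
Lidskii's inequality \cite{moa} states that $\lambda(M+\sqrt tG)-\lambda(M)\prec\sqrt t\,\lambda(G)$, where the right side has norm of order $p\sqrt t$. Take $t_2=0$ in Theorem~\ref{thm:maj} and apply the coupling theorem for closed partial orders \cite{kko} to the decreasing rearrangements. For every $M\in\Sym$, this gives a coupling of $G$ with a standard Gaussian vector $Z'\in\R^p$ such that
$$\lambda(M+\sqrt tG)-\Phi_t(\lambda(M))\prec\sqrt t\,Z'\qquad\text{almost surely.}$$
The right side now has norm of order $\sqrt{pt}$. In particular, $\{\theta\in\mathcal W:\lambda(X_1)-\Phi_{t_1}(\theta)\in\sqrt{t_1}\,C\}$ is a confidence region for $\theta_1$ with coverage at least $P(Z\in C)$.
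\end{rem}

\begin{rem}[Power near ties]
Let $E_i:=Y_i-\Phi_T(\theta_i)$. The preceding remark and Lemma~\ref{lem:flow}.2 give $R:=\|E_1\|^2/t_1+\|E_2\|^2/t_2\st\chi^2_{2p}$ under every alternative. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:flow}.3,
$$\sqrt Q\geq\frac{\|\Phi_T(\theta_1)-\Phi_T(\theta_2)\|}{\sqrt{t_1+t_2}}-\sqrt R\geq\frac{\|\theta_1-\theta_2\|}{\sqrt{t_1+t_2}}-2\sqrt N-\sqrt R.$$
For fixed $p$, the test thus detects differences at the parametric rate, uniformly over all spectra.
\end{rem}

For more than two groups, we compare all pairs by means of
$$W_{ij}:=\max_{a\leq p}\frac{|Y_{ia}-Y_{ja}|}{\sqrt{(t_i+t_j)/2}},\qquad i<j.$$
Let $\zeta_1,\dots,\zeta_k$ be independent standard normal variables, and let $F_k$ be the distribution function of their range.

\begin{theorem}\label{thm:mult}
Under Assumption~\ref{ass:gauss}, let $\mathcal T$ be any set of pairs $(i,j)$ for which $\mathcal H_{0,ij}$ holds. Then, for all $c_{ij}>0$,
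$$P\Big(\max_a|Y_{ia}-Y_{ja}|\leq c_{ij}\ \text{for all }(i,j)\in\mathcal T\Big)\geq P\Big(|\sqrt{t_i}\zeta_i-\sqrt{t_j}\zeta_j|\leq c_{ij}\ \text{for all }(i,j)\in\mathcal T\Big)^p.$$
Consequently, $P(W_{ij}\leq q\text{ for all }(i,j)\in\mathcal T)\geq F_k(q)^p$ for all $q>0$.
\end{theorem}
Rejecting $\mathcal H_{0,ij}$ for $W_{ij}>F_k^{-1}((1-\alpha)^{1/p})$ therefore controls the FWER in the strong sense. The first inequality is sharp by Proposition~\ref{prop:sep}, and it also covers many-to-one comparisons.

\subsection{Case 3: General Covariances}
We now drop normality and orthogonal invariance. The numbers $p$ and $k$ are fixed, while the matrices $M_i=M_{i,n}$ may depend on $n$ in an arbitrary way.

\begin{ass}\label{ass:gen}
As $n\to\infty$, the following statements hold.
\begin{enumerate}
\item \textbf{Asymptotic Normality}: The matrices $\sqrt n(\widehat M_i-M_i)$ converge jointly in distribution to independent centered Gaussian elements of $\Sym$ with positive definite covariance operators $\Sigma_i$.
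\item \textbf{Covariance Estimation}: There are positive semi-definite estimators $\widehat\Sigma_i\xrightarrow{P}\Sigma_i$.
\end{enumerate}
\end{ass}

Near ties, we add independent noise that turns all covariances into the same multiple of the identity operator, which leads back to Case~1. Away from ties, this noise fades out continuously, in the spirit of the transition rules of \cite{ac}. Choose $\kappa_n\to\infty$ with $\kappa_n/\sqrt n\to0$, and put
$$\widehat g:=\min_i\gap(\lambda(\widehat M_i)),\qquad\widehat\omega:=\min\Big\{1,\frac{\kappa_n}{\sqrt n\,\widehat g}\Big\},$$
with $\widehat\omega:=1$ if $\widehat g=0$. Let $\widehat c$ be the largest of the eigenvalues of $\widehat\Sigma_1,\dots,\widehat\Sigma_k$. With $G_1,\dots,G_k$ independent of the data, set
$$\widetilde M_i:=\widehat M_i+\sqrt{\widehat\omega/n}\,(\widehat c\,\mathrm{Id}-\widehat\Sigma_i)^{1/2}G_i,\qquad\widetilde\Sigma_i:=(1-\widehat\omega)\widehat\Sigma_i+\widehat\omega\,\widehat c\,\mathrm{Id}.$$
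Let $\widetilde P_{i1},\dots,\widetilde P_{ip}$ be the projectors onto a measurably chosen ordered orthonormal eigenbasis of $\widetilde M_i$, and let $V_i:=(\langle\widetilde P_{ia},\widetilde\Sigma_i\widetilde P_{ib}\rangle)_{a,b\leq p}$. The corrected Wald statistic is
$$W:=n\min_{\theta\in\R^p}\sum_{i=1}^k(\lambda(\widetilde M_i)-\theta)'V_i^{-1}(\lambda(\widetilde M_i)-\theta),$$
with $W:=0$ if some $V_i$ is singular. Replacing $\widehat\omega$ by $0$ gives the ordinary Wald statistic $W^0$.

\begin{theorem}\label{thm:gen}
Let Assumption~\ref{ass:gen} hold.
\begin{enumerate}
\item If $\mathcal H_0$ holds for every $n$, then $\limsup_nP(W>\chi^2_{(k-1)p,1-\alpha})\leq\alpha$.
\item If $\liminf_n\gap(\theta_1)>0$ and all $\sqrt n(\theta_i-\theta_1)$ are bounded, then $W-W^0\xrightarrow{P}0$.
\end{enumerate}
\end{theorem}

\section{Examples}\label{sec:ex}
\subsection{Comparison of Mean Tensors}\label{ssec:tensor}
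Suppose that group $i$ consists of $n_i$ independent observations $X_{il}=M_i+\sigma G_{il}$ with standard Gaussian $G_{il}$ and unknown $\sigma>0$. Let $X_i$ be the group mean, $n:=\sum_in_i>k$, $\nu:=(n-k)p(p+1)/2$ and
$$\widehat\sigma^2:=\frac1\nu\sum_{i,l}\|X_{il}-X_i\|^2.$$
We write $\widehat L$ and $\widehat Q$ for the statistics computed with $\widehat\sigma^2/n_i$ in place of $t_i$.

\begin{cor}\label{cor:F}
Let $\mathcal H_0$ hold. If all $n_i$ are equal, then $\widehat L/\{(k-1)p\}\st F_{(k-1)p,\nu}$. If $k=2$, then
$$\sqrt{\widehat Q}\st\frac{\|Z\|+\sqrt{N|n_1-n_2|/n}\;|S-1|}{S},$$
where $S>0$ is independent of $Z$ and $\nu S^2\sim\chi^2_\nu$.
\end{cor}
Both bounds are free of parameters and give tests of level $\alpha$ in finite samples. The second summand in the numerator has second moment at most $2/(n-2)$, whatever the dimension.

The model of \cite{smt} has a further parameter, which rescales the noise in the direction of the identity matrix. As $\Phi_s$ commutes with shifts and preserves the coordinate sum, this parameter affects only the coordinate mean of $Y_1-Y_2$. That mean is exactly normal and independent of the centered part, to which Theorem~\ref{thm:maj} applies with $C=\{x:\sum_a(x_a-\bar x)^2\leq c\}$.

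Table~\ref{tab} shows the gain for two groups and known variance.

\begin{table}[ht]
\centering
\begin{tabular}{|l||r|r|r|r|}
\hline
$p$&2&3&5&10\\\hline
critical value of $Q$ from Theorem~\ref{thm:maj}&5.99&7.81&11.07&18.31\\
critical value of $L$ from \eqref{eq:old}&7.81&12.59&25.00&73.31\\
supremum over designs of the size of $\{L>\chi^2_{p,0.95}\}$&0.11&0.25&0.75&1.00\\\hline
\end{tabular}
\caption{Two-sample tests at $\alpha=5\%$. The last row is $P(\chi^2_{p(p+1)/2}>\chi^2_{p,0.95})$; see Example~\ref{ex:fail}.}\label{tab}
\end{table}

\subsection{Comparison of Principal Component Variances}
\paragraph{Normal data}
Let $S_1,\dots,S_k$ be the sample covariance matrices of independent $p$-variate normal samples with sizes $n_i$ and covariance matrices $\Gamma_i$. To compare the spectra of the $\Gamma_i$, replace $\lambda(X_i)$ by the coordinatewise logarithm of $\lambda(S_i)$ and set $t_i:=2/(n_i-1)$.

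\begin{cor}\label{cor:pca}
Fix $p$, $k$ and $c\in(0,1)$, and let $\min_in_i\to\infty$. The tests based on $Q$, on the $W_{ij}$ and, for equal $n_i$, on $L$ have asymptotic level or FWER at most $\alpha$, uniformly over all $\Gamma_i$ with eigenvalues in $[c,1/c]$.
\end{cor}
These tests use neither randomization nor a tuning sequence.

\paragraph{Non-normal data}
Let $\xi_{il}$, $l\leq n_i$, be independent samples with means $\mu_i$ and covariance matrices $M_i$. Take $\widehat M_i=S_i$, and let $\widehat\Sigma_i$ be $n/n_i$ times the empirical covariance operator of the matrices $(\xi_{il}-\bar\xi_i)(\xi_{il}-\bar\xi_i)'$. Consider a class of models in which $\E\|\xi_{i1}-\mu_i\|^{4+\delta}$ is bounded for some $\delta>0$, while $n_i/n$ and the smallest eigenvalue of the covariance operator of $(\xi_{i1}-\mu_i)(\xi_{i1}-\mu_i)'$ are bounded away from zero. By Lyapunov's theorem and the weak law of large numbers, every sequence in this class has a subsequence that satisfies Assumption~\ref{ass:gen}. Theorem~\ref{thm:gen} then gives asymptotic level $\alpha$ uniformly over the class.

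\section{Discussion}\label{sec:disc}
Ties change the distribution of sample eigenvalues, but they need not change the critical value. Once every group has undergone the same amount of repulsion, widely separated eigenvalues are least favorable. This lowers the degrees of freedom of a valid two-sample test from $p(p+1)/2$ to $p$, and no smaller constant critical value is possible for the corrected statistic.

Several limitations remain. The tests can be conservative at ties, and we have not studied their power by simulation. For $k\geq3$ unequal variances, our finite-sample result concerns maximum-type statistics; we have not proved the corresponding bound for the corrected sum of squares. The results for covariance matrices are asymptotic, and the test of Case~3 is randomized and depends on $\kappa_n$. Finally, our hypotheses concern whole spectra. Comparing a single eigenvalue across groups while the others may differ is a separate problem, because $\Phi_s$ mixes the coordinates.

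\appendix
\section{Proofs}\label{sec:proofs}
We use two identities repeatedly. For $x,y\in\mathcal W^\circ$, $w\in\R^p$ and $d:=x-y$,
\begin{align}
\langle w,f(x)\rangle&=\frac12\sum_{a<b}\frac{w_a-w_b}{x_a-x_b},\label{eq:one}\\
\langle w,f(x)-f(y)\rangle&=-\frac12\sum_{a<b}\frac{(w_a-w_b)(d_a-d_b)}{(x_a-x_b)(y_a-y_b)}.\label{eq:two}
\end{align}
All denominators are positive, so the choice $w=d$ gives
\begin{equation}\label{eq:mono}
\langle x-y,f(x)-f(y)\rangle\leq0.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Let $x\in\mathcal W^\circ$, and let $y(s)$ be the maximal solution of $\dot y=f(y)$ with $y(0)=x$. The field $f$ is the gradient of $\frac12\sum_{a<b}\log(y_a-y_b)$, so the product of the differences $y_a-y_b$ does not decrease. By \eqref{eq:one}, $\|y(s)\|^2=\|x\|^2+Ns$. Hence $y$ stays in a compact subset of $\mathcal W^\circ$ on bounded time intervals, and it exists for all $s\geq0$.

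Put $\pi_s(z):=\prod_a(z-y_a(s))$. The polynomial $\partial_s\pi_s+\frac14\pi_s''$ has degree less than $p$. At $z=y_a(s)$, it equals $\pi_s'(y_a)\{-\dot y_a+f_a(y)\}=0$. It therefore vanishes identically, so $\pi_s$ is the polynomial \eqref{eq:phi} and $y(s)=\Phi_s(x)$. Statement~2 on $\mathcal W^\circ$ follows from \eqref{eq:mono}.

Next let $J(s):=\|f(y(s))\|^2$, a multiple of the finite free Fisher information \cite{gss}. It is positive, since $\langle y,f(y)\rangle=N/2$. With $r_{ab}:=(f_a(y)-f_b(y))/(y_a-y_b)$, identity \eqref{eq:one} gives $2J=\sum_{a<b}r_{ab}$. Differentiation and the Cauchy--Schwarz inequality give
$$J'=-\sum_{a<b}r_{ab}^2\leq-\frac{4J^2}N.$$
Thus $J(s)\leq\min\{J(0),N/(4s)\}$. Integrating $\|\dot y\|=\sqrt J$ proves the bounds in statements~1 and~3.

The zeros of a monic polynomial depend continuously on its coefficients. Reality of the zeros and statements~2 and~3 therefore extend to $\mathcal W$. The semigroup property follows from \eqref{eq:phi}.
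\end{proof}

\begin{lemma}\label{lem:comp}
Let $X_i=M_i+\sqrt{t_i}G_i$ with $t_i\geq0$, and let $A\subset(\R^p)^k$ be closed. For $\varepsilon>0$ and $s\in[0,T]$, put $\rho_i(s):=\max\{t_i-s,0\}+\varepsilon$ and
$$u_\varepsilon(s,y):=P\big((y_i+\sqrt{\rho_i(s)}\,Z_i)_{i\leq k}\in A\big).$$
Suppose that
\begin{equation}\label{eq:drift}
\sum_{i=1}^k\langle\nabla_{y_i}u_\varepsilon(s,y),f(y_i)\rangle\geq0
\end{equation}
for all such $\varepsilon$ and $s$ and all $y\in(\mathcal W^\circ)^k$. Then
$$P((Y_1,\dots,Y_k)\in A)\geq\limsup_{\varepsilon\downarrow0}u_\varepsilon(0,\theta_1,\dots,\theta_k).$$
\end{lemma}

\begin{proof}
We may take $M_i=\mathrm{diag}(\theta_i)$. Suppose first that all $\theta_i\in\mathcal W^\circ$. Realize $X_i$ as $M_i+B_i(t_i)$ with independent standard Brownian motions $B_i$ in $\Sym$. By Dyson's theorem \cite[Theorem~4.3.2]{agz}, rescaled to our normalization, $\lambda(M_i+B_i(s))$ almost surely stays in $\mathcal W^\circ$, and it is a diffusion with drift $f$ driven by a standard Brownian motion $\beta_i$ in $\R^p$. Define
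$$Y_i(s):=\begin{cases}\lambda(M_i+B_i(s)),&s\leq t_i,\\ \Phi_{s-t_i}(\lambda(X_i)),&s>t_i.\end{cases}$$
Then $Y_i(0)=\theta_i$ and $Y_i(T)=Y_i$. By Lemma~\ref{lem:flow}.1, the path stays in $\mathcal W^\circ$ and
$$\mathrm dY_i(s)=f(Y_i(s))\,\mathrm ds+\mathbf 1\{s<t_i\}\,\mathrm d\beta_i(s).$$
The function $u_\varepsilon$ is continuous and has bounded derivatives in $y$. Between the times $t_i$, it is smooth and satisfies
$$\partial_su_\varepsilon+\frac12\sum_{i:\,t_i>s}\Delta_{y_i}u_\varepsilon=0.$$
By It\^o's formula, $u_\varepsilon(T,Y(T))-u_\varepsilon(0,\theta)$ is the sum of a stochastic integral with bounded integrand and the time integral of the left side of \eqref{eq:drift} along the path. Taking expectations, we obtain
$$\E\,u_\varepsilon(T,Y(T))\geq u_\varepsilon(0,\theta).$$
Both sides are continuous in $\theta$, by \eqref{eq:hw}, Lemma~\ref{lem:flow}.2 and bounded convergence. So the inequality holds for all $\theta\in\mathcal W^k$. Its left side equals $P((Y_i+\sqrt\varepsilon Z_i)_i\in A)$, with the $Z_i$ independent of the data. As $A$ is closed, the upper limit of this probability for $\varepsilon\downarrow0$ is at most $P((Y_i)_i\in A)$.
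\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bal}]
Let $t$ be the common variance, $H(y):=\sum_i\|y_i-\bar y\|^2$ with $\bar y:=k^{-1}\sum_iy_i$, and $A:=\{H\leq tc\}$ for $c>0$. All $\rho_i(s)$ equal a number $\rho$. Hence $u_\varepsilon(s,y)$ is the distribution function, at $tc/\rho$, of a noncentral $\chi^2_{(k-1)p}$ variable with noncentrality $H(y)/\rho$. This is a smooth decreasing function of $H(y)$. By \eqref{eq:mono},
$$\sum_i\langle\nabla_{y_i}H(y),f(y_i)\rangle=\frac2k\sum_{i<j}\langle y_i-y_j,f(y_i)-f(y_j)\rangle\leq0,$$
so \eqref{eq:drift} holds. Under $\mathcal H_0$ we have $H(\theta)=0$, and Lemma~\ref{lem:comp} gives $P(L\leq c)\geq P(\chi^2_{(k-1)p}\leq c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maj}]
Let $A:=\{y:y_1-y_2\in C\}$. Then $u_\varepsilon(s,y)=v(y_1-y_2)$, where
$$v(d):=P\big(d+\sqrt{\rho_1(s)+\rho_2(s)}\,Z\in C\big).$$
The indicator of $C$ and the spherical normal density are Schur-concave, that is, nonincreasing with respect to $\prec$. Convolution preserves this property \cite{mo}, so $v$ is Schur-concave. As $v$ is smooth, Schur's criterion \cite{moa} gives
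$$(\partial_av(d)-\partial_bv(d))(d_a-d_b)\leq0\qquad\text{for all }a,b.$$
With $d=y_1-y_2$, the left side of \eqref{eq:drift} equals $\langle\nabla v(d),f(y_1)-f(y_2)\rangle$. It is nonnegative by \eqref{eq:two}. Since $\theta_1=\theta_2$,
$$u_\varepsilon(0,\theta)=P\big(\sqrt{t_1+t_2+2\varepsilon}\,Z\in C\big)\longrightarrow P\big(\sqrt{t_1+t_2}\,Z\in C\big),$$
because nondegenerate normal laws converge in total variation. Lemma~\ref{lem:comp} proves the first claim. The second is the case of a centered ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $B:=\{x\in\R^k:|x_i-x_j|\leq c_{ij}\text{ for all }(i,j)\in\mathcal T\}$. Write $y_{\cdot a}:=(y_{1a},\dots,y_{ka})$ and $A:=\{y:y_{\cdot a}\in B\text{ for all }a\}$. Then
$$u_\varepsilon(s,y)=\prod_{a=1}^pv(y_{\cdot a}),\qquad v(x):=\int\mathbf 1_B(z)\prod_{i=1}^k\varphi_{\rho_i(s)}(z_i-x_i)\,\mathrm dz>0,$$
where $\varphi_\rho$ is the $\mathcal N(0,\rho)$ density.

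The set $B$ is closed under coordinatewise maxima and minima, and each factor $\varphi_\rho(z_i-x_i)$ is totally positive of order two. So the integrand is log-supermodular in $(x,z)$. Integrating out variables preserves log-supermodularity \cite{kr}. The Hessian of $\log v$ therefore has nonnegative off-diagonal entries. Its row sums vanish, because $v$ is invariant under shifts along $(1,\dots,1)$.

Fix $a<b$ and put $\delta:=y_{\cdot a}-y_{\cdot b}\in(0,\infty)^k$. Let $K$ be the average of this Hessian over the segment from $y_{\cdot b}$ to $y_{\cdot a}$. Then
$$\partial_i\log v(y_{\cdot a})-\partial_i\log v(y_{\cdot b})=(K\delta)_i=\sum_{j\neq i}K_{ij}(\delta_j-\delta_i).$$
As $K$ is symmetric,
$$\sum_{i=1}^k\frac{\partial_i\log v(y_{\cdot a})-\partial_i\log v(y_{\cdot b})}{\delta_i}=\sum_{i<j}K_{ij}\frac{(\delta_i-\delta_j)^2}{\delta_i\delta_j}\geq0.$$
By \eqref{eq:one}, the left side of \eqref{eq:drift} is $u_\varepsilon/2$ times the sum of these expressions over $a<b$. So Lemma~\ref{lem:comp} applies. Since $\theta_i=\theta_j$ on $\mathcal T$, we have $v(\theta_{\cdot a})=v(0)$ for all $a$. Letting $\varepsilon\downarrow0$ yields the first inequality.

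For the second, take $c_{ij}=q\sqrt{(t_i+t_j)/2}$. Hayter's theorem \cite{hayter} states that
$$P\big(|\sqrt{t_i}\zeta_i-\sqrt{t_j}\zeta_j|\leq c_{ij}\text{ for all }i<j\big)\geq F_k(q),$$
and omitting the pairs outside $\mathcal T$ can only increase this probability.
\end{proof}

The asymptotic statements need a standard perturbation bound.

\begin{lemma}\label{lem:block}
Let $D=\mathrm{diag}(x)$ with $x\in\mathcal W$. Partition the indices into consecutive blocks such that entries of $x$ in different blocks differ by at least $g>0$. Let $E\in\Sym$ satisfy $\|E\|\leq g/4$, and let $E^\circ$ be its block diagonal part. Then
$$\max_a|\lambda_a(D+E)-\lambda_a(D+E^\circ)|\leq2p\|E\|^2/g.$$
\end{lemma}

\begin{proof}
If a symmetric matrix has two diagonal blocks whose spectra are at distance at least $\eta$, then deleting the off-diagonal block $R$ moves each ordered eigenvalue by at most $\|R\|^2/\eta$ \cite{lili}. Split off the blocks one at a time. There are fewer than $p$ steps, and Weyl's inequality gives $\eta\geq g-2\|E\|\geq g/2$ in each.
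\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
Take $M_i=\mathrm{diag}(\theta_i)$. Lemma~\ref{lem:block} with blocks of size one gives $\lambda(X_i)=\theta_i+\sqrt{t_i}\,\mathrm{diag}(G_i)+o_P(\sqrt T)$. In particular, $\gap(\lambda(X_i))/\sqrt T\to\infty$ in probability. By Lemma~\ref{lem:flow}.1,
$$\|Y_i-\lambda(X_i)\|\leq\frac{Tp^{3/2}}{\gap(\lambda(X_i))}=o_P(\sqrt T).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
For the first claim, let $\theta$ be the common spectrum, $g_n:=\gap(\theta)$ and $\omega_n:=\min\{1,\kappa_n/(\sqrt n\,g_n)\}$. It suffices to consider subsequences along which $\sqrt n\,g_n\to\gamma\in[0,\infty]$ and $\omega_n\to\omega$.

By \eqref{eq:hw}, $\sqrt n|\widehat g-g_n|=O_P(1)$. If $\gamma<\infty$, then $\omega=1$ and $P(\widehat\omega=1)\to1$. If $\gamma=\infty$, then $\widehat g/g_n\xrightarrow{P}1$. In both cases $\widehat\omega\xrightarrow{P}\omega$. Let $c>0$ be the limit of $\widehat c$. By Slutsky's lemma, the matrices $R_i:=\sqrt n(\widetilde M_i-M_i)$ converge jointly to independent centered Gaussian elements with covariances
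$$\Sigma_i^\omega:=(1-\omega)\Sigma_i+\omega c\,\mathrm{Id},$$
and $\widetilde\Sigma_i\xrightarrow{P}\Sigma_i^\omega$.

Suppose that $\gamma<\infty$. The projectors $\widetilde P_{i1},\dots,\widetilde P_{ip}$ are orthonormal in $\Sym$. On $\{\widehat\omega=1,\ \widehat c>0\}$, we thus have $V_i=\widehat cI$ and
$$\sqrt{\widehat c\,W}=h\big((\sqrt nM_i+R_i)_i\big),\qquad h(A_1,\dots,A_k):=\min_{x\in\R^p}\Big(\sum_i\|\lambda(A_i)-x\|^2\Big)^{1/2}.$$
The function $h$ is $1$-Lipschitz by \eqref{eq:hw}. On a Skorokhod representation, $R_i\to\sqrt c\,G_i'$ almost surely with independent standard Gaussian $G_i'$. Therefore
$$h\big((\sqrt nM_i+R_i)_i\big)=h\big((\sqrt nM_i+\sqrt c\,G_i')_i\big)+o(1).$$
By Theorem~\ref{thm:bal}, the square of the first term on the right is stochastically smaller than $c\chi^2_{(k-1)p}$ for every $n$. The claim follows, because $\widehat c\xrightarrow{P}c$ and the chi-squared distribution is continuous.

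Suppose that $\gamma=\infty$. Along a further subsequence, the ordered eigenprojectors of $M_i$ converge to limits $P_{ia}$. Lemma~\ref{lem:block}, applied in an eigenbasis of $M_i$ with blocks of size one, gives
\begin{equation}\label{eq:lin}
\sqrt n\big(\lambda_a(\widetilde M_i)-\lambda_a(M_i)\big)=\langle P_{ia},R_i\rangle+o_P(1).
\end{equation}
By the Davis--Kahan theorem \cite{dk}, the eigenprojectors of $\widetilde M_i$ and $M_i$ differ by $O_P(1/(\sqrt n\,g_n))$. Hence $V_i$ converges in probability to the positive definite matrix $(\langle P_{ia},\Sigma_i^\omega P_{ib}\rangle)_{a,b}$, which is the covariance matrix of the limit in \eqref{eq:lin}. So $W$ converges in distribution to the residual sum of squares of a generalized least squares fit with $kp$ normal observations and $p$ parameters. Its law is $\chi^2_{(k-1)p}$.

For the second claim, $\widehat\omega\xrightarrow{P}0$, and so $\sqrt n(\widetilde M_i-\widehat M_i)\xrightarrow{P}0$. Along any subsequence with convergent eigenprojectors, the preceding paragraph shows that the weight matrices of $W$ and $W^0$ have the same positive definite limits. The vectors $\sqrt n(\lambda(\widetilde M_i)-\theta_1)$ and $\sqrt n(\lambda(\widehat M_i)-\theta_1)$ are $O_P(1)$ and differ by $o_P(1)$. Thus $W-W^0\xrightarrow{P}0$.
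\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:F}]
The ratio $S:=\widehat\sigma/\sigma$ is independent of the group means, and $\nu S^2\sim\chi^2_\nu$. Since $\widehat L=L/S^2$, the first claim follows from Theorem~\ref{thm:bal}. For $k=2$, the statistic $\widehat Q$ applies the flow to one of the spectra for the time $S^2|t_1-t_2|$ instead of $|t_1-t_2|$. Lemma~\ref{lem:flow}.3 gives
$$S\sqrt{\widehat Q}\leq\sqrt Q+\sqrt{\frac{N|t_1-t_2|}{t_1+t_2}}\;|S-1|.$$
Here $|t_1-t_2|/(t_1+t_2)=|n_1-n_2|/n$, and $\sqrt Q\st\|Z\|$ by Theorem~\ref{thm:maj}. The moment bound stated after the corollary follows from $\E(S-1)^2\leq\E(S^2-1)^2=2/\nu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pca}]
Take an arbitrary sequence of admissible covariance matrices. We consider one group and drop its index. We may assume that $\Gamma$ is diagonal with decreasing entries. Then $S=\Gamma^{1/2}(I+\sqrt t\,G_n)\Gamma^{1/2}$, where the law of $G_n$ does not depend on $\Gamma$ and $G_n\xrightarrow{d}G$. By Skorokhod's theorem, let this convergence be almost sure.

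Pass to a subsequence along which each consecutive gap of $\Gamma$, divided by $\sqrt t$, either stays bounded or tends to infinity. Form blocks by cutting at the gaps of the second kind. By Lemma~\ref{lem:block}, deleting the entries of $S$ outside the blocks changes its eigenvalues by $o(\sqrt t)$. The same holds for their logarithms, as the spectrum of $\Gamma$ lies in $[c,1/c]$.

On a block with first diagonal entry $\gamma$, put $\Lambda:=\log(\Gamma/\gamma)=O(\sqrt t)$. The corresponding block of $S$ equals $\gamma\{I+\Lambda+\sqrt t\,G+o(\sqrt t)\}$. Up to $o(\sqrt t)$, the logarithms of its eigenvalues are therefore the eigenvalues of the same block of $\log\Gamma+\sqrt t\,G$. A second application of Lemma~\ref{lem:block} restores the entries of $G$ outside the blocks and gives
$$\log\lambda(S)=\lambda(\log\Gamma+\sqrt t\,G)+o(\sqrt t).$$

Do this independently for all groups. By Lemma~\ref{lem:flow}.2, the statistics $\sqrt Q$, $W_{ij}$ and $\sqrt L$ differ by $o(1)$ from their counterparts in the Gaussian model with $M_i=\log\Gamma_i$. The bounding distributions in Theorems~\ref{thm:bal}--\ref{thm:mult}, namely $\chi^2_{(k-1)p}$, $\chi^2_p$ and $F_k^p$, are continuous and free of the parameters. Hence the error probabilities have upper limit at most $\alpha$ along the subsequence. As the original sequence was arbitrary, the bound is uniform.
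\end{proof}

\end{document}
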